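\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbf{E}\,}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\CL}{\mathcal{L}}

\begin{document}

\title{High Moments and the Spectral Norm of Wigner Matrices\\
via Low-Rank Perturbations of the Gaussian Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A^{(n)}$ be a real symmetric Wigner matrix built from independent identically
distributed symmetric random variables of variance $v^2$. Assuming a finite moment of
order $12+2\delta_0$, O.~Khorunzhiy proved a universal asymptotic bound for
$\Prob\{\|A^{(n)}\|>2v(1+xn^{-2/3})\}$. He deduced it from the universality of the
moments of order $n^{2/3}$ of the truncated matrix.

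We give a short proof of these results. The walks that have a prescribed set of loops
and multiple edges are estimated all at once, by adding a matrix of small norm and low
rank to a Gaussian matrix. A perturbation of rank $r$ is controlled in turn by adding $r$
rows and columns. No enumeration of walks and no resolvent estimates are needed. The
argument gives the relative error $O(k/n)$ for the moment of order $k$, and a small
addition reduces the hypothesis of the norm bound to a finite fourth moment.
\end{abstract}

\section{Introduction}

Traces of powers are the oldest tool of the spectral theory of random matrices.
E.~Wigner \cite{W} applied them to real symmetric matrices
$A^{(n)}=(a_{ij}/\sqrt n)$ with independent entries of variance $v^2$. From the
behavior of $\E\Tr(A^{(n)})^k$ for fixed $k$, he obtained the semicircle law on
$[-2v,2v]$. The extreme eigenvalues live on a finer scale. For the Gaussian Orthogonal
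Ensemble (GOE), they fluctuate at distance $n^{-2/3}$ from $\pm2v$, according to the law
of C.~Tracy and H.~Widom \cite{TW}. Traces detect this scale when $k$ is of order
$n^{2/3}$.

Ya.~Sinai and A.~Soshnikov \cite{SS1,SS2} treated $k=o(n^{2/3})$ by sorting closed
walks according to their self-intersections. Soshnikov \cite{S} reached the order
$n^{2/3}$ for symmetric sub-Gaussian entries, and A.~Ruzmaikina \cite{R} considered
polynomial tails. The hardest walks in this approach are those that leave one vertex
many times. O.~Khorunzhiy and V.~Vengerovsky \cite{KV} completed their analysis, and
Khorunzhiy \cite{K} then obtained a universal bound for the spectral norm when
$12+2\delta_0$ moments are finite.

Other routes to the spectral edge are known. O.~Feldheim and S.~Sodin \cite{FS}
simplified the combinatorics for sub-Gaussian entries by passing to non-backtracking
walks, which they classify and count by diagrams; see \cite{Ba,LZ} for later
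combinatorial work. L.~Erd\H os, A.~Knowles, H.-T.~Yau and J.~Yin \cite{EKYY} proved
edge universality under finitely many moments without symmetry, and J.~O.~Lee and
J.~Yin \cite{LY} found the necessary and sufficient condition
$y^4\Prob\{|a_{12}|>y\}\to0$. The norm bound of \cite{K} can be deduced from these
theorems, whose proofs rest on local semicircle laws and Green function comparison.

Our purpose is to prove the theorems of \cite{K} with neither kind of machinery. As in
\cite{S,K}, we show that walks with loops or multiple edges are negligible. However, we
never estimate their number. We only bound the ratio of their total weight to the moment
of the GOE, and for this we use orthogonal invariance and the positivity of Gaussian
moments.

The idea of replacing the enumeration of walks by a comparison with a Gaussian matrix of
another dimension is taken from A.~Bandeira and R.~van Handel \cite{BH}. It was developed
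in \cite{LHY}, brought to the Tracy--Widom scale for (sub-)Gaussian entries in
\cite{BrH}, and applied to deformed ensembles in \cite{GLZ}. It is also well known that
a small perturbation of fixed rank does not change the edge limit of a Gaussian matrix
\cite{P,BV}; Lemma~\ref{spike} below is an elementary counterpart of this fact for
moments. We use no result of these papers. To our knowledge, what is new here is the
encoding of the multiple edges by such a perturbation, together with
Lemma~\ref{spike} and the resulting Theorem~\ref{comparison}.

\section{Main results and scheme of the proof}

Let $a_{ij}=a_{ji}$, $1\le i\le j$, be independent copies of a real random variable $a$
with symmetric distribution and $\E a^2=v^2>0$. Put
$A^{(n)}=(a_{ij}/\sqrt n)_{i,j\le n}$. Let $G$ be the $n\times n$ GOE matrix: its
entries $G_{ij}=G_{ji}$, $i\le j$, are independent centered Gaussian variables of
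variance $(1+\delta_{ij})/n$. We write
\begin{equation}\label{L}
M_k=\E\Tr G^k,\qquad k_n=2\lfloor\chi n^{2/3}\rfloor,\qquad
\CL(\chi)=\lim_{n\to\infty}2^{-k_n}M_{k_n}.
\end{equation}
For every $\chi>0$ this limit exists and belongs to $(0,\infty)$. It is twice the
Laplace transform of the limiting edge density of the GOE \cite[Lemma~2]{S}. As in
\cite{K}, this purely Gaussian fact serves to define $\CL$. It is the only result on
random matrices that we quote.

\begin{theorem}\label{norm}
If $\E a^{12}<\infty$, then for every $x>0$
\begin{equation}\label{tail}
\limsup_{n\to\infty}\Prob\Big\{\|A^{(n)}\|>2v\Big(1+\frac{x}{n^{2/3}}\Big)\Big\}
\le\inf_{\chi>0}\CL(\chi)\exp(-2x\chi).
\end{equation}
\end{theorem}

This contains Theorem~2.1 of \cite{K}, which assumes $\E|a|^{12+2\delta_0}<\infty$ and
has $\exp(-x\chi)$ on the right. We derive it from a statement on truncated matrices.
Given $U_n>0$, let $\hat A^{(n)}$ have the entries
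$n^{-1/2}a_{ij}\mathbf 1\{|a_{ij}|\le U_n\}$, and put $v_n^2=\E[a^2;\,|a|\le U_n]$.

\begin{theorem}\label{moments}
Suppose that $\E a^4<\infty$, $U_n\to\infty$ and $U_n=o(n^{1/6})$. Then for every
$\chi>0$
\begin{equation}\label{limit}
\lim_{n\to\infty}(2v_n)^{-k_n}\,\E\Tr(\hat A^{(n)})^{k_n}=\CL(\chi).
\end{equation}
The same relation holds with $v$ in place of $v_n$ if and only if
\begin{equation}\label{variance}
n^{2/3}\,\E[a^2;\,|a|>U_n]\to0.
\end{equation}
In particular, it does so when $\E a^{12}<\infty$ and $U_n=n^{1/6-\delta}$ with
$0<\delta\le1/10$.
\end{theorem}

Both theorems come from the following inequality. Throughout the paper,
$\tau=1/300$ and $\theta=\tau/4$.

\begin{theorem}\label{comparison}
For every $K\ge3$ there are $c,C>0$ with the following property. Let $k$ be even,
$2\le k\le cn$. Let $H$ be a real symmetric $n\times n$ matrix whose entries $H_{ij}$,
$i\le j$, are independent, symmetrically distributed, and satisfy
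\[
\E H_{ij}^2=\frac1n\quad(i\ne j),\qquad
\E H_{ij}^4\le\frac K{n^2},\qquad |H_{ij}|\le\frac{\theta}{\sqrt k}.
\]
Then $|\E\Tr H^k-M_k|\le C\,(k/n)\,M_k$.
\end{theorem}

\noindent{\it Remarks.}

1. Theorem~2.2 of \cite{K} is \eqref{limit} with $v$ in place of $v_n$ and
$U_n=n^{1/6-\delta}$. It is stated there for all $0<\delta<1/6$, but is applied only
with small $\delta$, and some restriction on $\delta$ is necessary. Indeed, take
$\Prob\{|a|>y\}=y^{-13}$ for $y\ge1$, and $\delta=1/9$. Then
$v^2-v_n^2=\frac{13}{11}n^{-11/18}$, and \eqref{limit} shows that the moment normalized
by $(2v)^{k_n}$ tends to $0$. Theorem~\ref{moments} gives the statement of \cite{K} in
every case in which it is true, and its corrected form for all $\delta$.

2. The exponent $1/6$ in Theorem~\ref{moments} cannot be increased \cite{K2}.
Nevertheless, \eqref{tail} remains true when only $\E a^4<\infty$. We prove this in
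subsection~5.2, and treat Hermitian matrices in subsection~5.3. The theorems above do not
depend on these two subsections.

\medskip
The proof of Theorem~\ref{comparison} goes as follows. Walks without loops and multiple
edges have the same weight for $H$ and for $G$. We group the other walks by their set $F$
of loops and multiple edges, and attach to each $F$ a deterministic matrix $S^F$ of small
norm supported on $F$. The weight of the group is at most
\[
W(F)\,\big(\E\Tr(G+S^F)^k-M_k\big)
\]
with an explicit factor $W(F)$ (Lemma~\ref{group}). Since $S^F$ has rank at most $2|F|$,
the bracket is at most $(\exp(8|F|k/n)-1)M_k$ (Lemma~\ref{spike}). It remains to sum
$W(F)$ over the sets $F$, and this sum involves no walks (Lemma~\ref{sum}).

\section{Walks, Gaussian moments and low-rank perturbations}

\subsection{Walks and their weights}

An {\it edge} is a set $e=\{i,j\}\subset\{1,\dots,n\}$. Thus $|e|=2$, or $|e|=1$ when
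$e$ is a {\it loop}. For a symmetric matrix $Y$ we write $Y_e=Y_{ij}$. A {\it walk} of
$k$ steps is a sequence $I=(i_0,\dots,i_k)$ of indices with $i_k=i_0$. We denote by
$m_e=m_e(I)$ the number of $t$ such that $\{i_{t-1},i_t\}=e$. If the entries $Y_e$ are
independent, then
\begin{equation}\label{trace}
\E\Tr Y^k=\sum_I\prod_e\E Y_e^{m_e}.
\end{equation}
The product is the {\it weight} of $I$. If the entries are symmetrically distributed, all
weights are non-negative, and they vanish unless $I$ is {\it even}, that is, all $m_e$
are even.

\subsection{Moments of the Gaussian ensemble}

For $r\ge1$, extend $G$ to a symmetric matrix of dimension $n+r$,
\[
\tilde G=\begin{pmatrix}G&X\\X^T&G'\end{pmatrix},
\]
whose entries on and above the diagonal are still independent centered Gaussian variables
of variance $(1+\delta_{ij})/n$. Put $\tilde M_l=\E\Tr\tilde G^l$.

\begin{lemma}\label{gauss}
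{\rm(a)} If $1\le l\le n/2$, then $\tilde M_l\le\exp(2rl/n)\,M_l$.

{\rm(b)} If $k$ is even and $1\le m\le k\le n$, then $M_{k+m}\le144^m M_k$.
\end{lemma}

The short proofs of these two routine bounds are given in subsection~5.1.

\subsection{Estimate for a perturbation of low rank}

For a deterministic real symmetric matrix $S$, put $\Phi(S)=\E\Tr(G+S)^k$.

\begin{lemma}\label{spike}
Let $k$ be even, $2\le k\le n/4$, and let $1\le r\le n$. If $S$ has rank at most $r$ and
$\|S\|\le\tau$, then
\[
\Phi(S)\le\exp(4rk/n)\,M_k.
\]
\end{lemma}

\begin{proof}
By the orthogonal invariance of $G$, the value $\Phi(S)$ depends only on the spectrum of
$S$. By \eqref{trace}, it is a polynomial in the entries of $S$ with non-negative
coefficients. Diagonalizing $S$, we therefore get $\Phi(S)\le\Phi(\tau I_r\oplus0)$,
where $I_r$ is the identity matrix of dimension $r$.

The function $\Phi$ is also convex, because $\Tr Y^k$ is the $k$-th power of a norm on
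symmetric matrices. The $n\times r$ block $X$ of $\tilde G$ satisfies $\E X^TX=I_r$, and
$X^TX\oplus0$ has the same spectrum as $XX^T$. By Jensen's inequality,
\begin{equation}\label{jensen}
\Phi(S)\le\E\Phi(\tau X^TX\oplus0)=\E\Phi(\tau XX^T)=\E\Tr(G+\tau XX^T)^k.
\end{equation}

Expand the last trace, using
\[
(G+\tau XX^T)_{ij}=\tilde G_{ij}+\tau\sum_{u=n+1}^{n+r}\tilde G_{iu}\tilde G_{uj}.
\]
A term of order $\tau^m$ is obtained from a walk of $k$ steps on $\{1,\dots,n\}$ by
replacing $m$ of its steps $i\to j$ by detours $i\to u\to j$ with $u>n$. Its expectation
is $\tau^m$ times the weight, for $\tilde G$, of the resulting walk of $k+m$ steps.
Different terms give different walks, since the detours are recognized as the visits to
indices greater than $n$. For $m\ge1$ the new walk leaves $\{1,\dots,n\}$. The total
weight of all walks of $k+m$ steps that do so is $\tilde M_{k+m}-M_{k+m}$. As weights are
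non-negative, \eqref{jensen} and Lemma~\ref{gauss} give
\[
\Phi(S)-M_k\le\sum_{m=1}^k\tau^m\big(\tilde M_{k+m}-M_{k+m}\big)
\le\big(\exp(4rk/n)-1\big)M_k\sum_{m=1}^k(144\tau)^m.
\]
The last sum is less than $1$.
\end{proof}

\section{Estimates of moments and proofs of the theorems}

Let $H$ be as in Theorem~\ref{comparison}, with $k\le n/4$. For an even walk $I$ of $k$
steps, put
\[
F(I)=\{e:\ m_e\ge2|e|\}.
\]
This set consists of the loops of $I$ and of the other edges that $I$ passes at least
four times. It has at most $k/2$ elements. For $Y=H$ or $Y=G$, let $Z_F(Y)$ be the total
weight of the even walks with $F(I)=F$. If $e\notin F(I)$, then either $m_e=0$, or
$m_e=2$ and $e$ is not a loop. Hence
\begin{equation}\label{outside}
\E H_e^{m_e}=\E G_e^{m_e},\qquad e\notin F(I).
\end{equation}
In particular $Z_\emptyset(H)=Z_\emptyset(G)$, so that
\begin{equation}\label{difference}
\E\Tr H^k-M_k=\sum_{F\ne\emptyset}Z_F(H)-\sum_{F\ne\emptyset}Z_F(G).
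\end{equation}

\subsection{Estimate of $Z_F$}

Let $F$ be a set of $f$ edges, $1\le f\le k/2$, and let $d_i$ be the number of its edges
that contain $i$. Define the symmetric matrix $S=S^F$ and the number $W(F)$ by
\begin{equation}\label{SF}
S_{ij}=\theta\Big(\frac1{\sqrt{d_id_j}}+\frac1{\sqrt f}\Big)
\ \text{ if }\{i,j\}\in F,
\qquad
W(F)=\prod_{e\in F}\frac{K}{(nS_e^2)^{|e|}},
\end{equation}
with $S_{ij}=0$ if $\{i,j\}\notin F$. The second term of $S_{ij}$ makes it larger than
$|H_{ij}|$. The first one keeps it of order one on edges with ends of small degree, which
will make $W(F)$ summable. We have
\begin{equation}\label{Sprop}
\operatorname{rank}S\le2f,\qquad\|S\|\le3\theta,\qquad
S_e\ge\theta/\sqrt k\quad(e\in F).
\end{equation}
Only the bound on the norm needs comment. The first term in \eqref{SF} is the normalized
adjacency matrix of $F$. Its norm is at most $1$, by the usual inequality
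\[
\sum_{(i,j):\{i,j\}\in F}\frac{|x_ix_j|}{\sqrt{d_id_j}}
\le\frac12\sum_{(i,j):\{i,j\}\in F}\Big(\frac{x_i^2}{d_i}+\frac{x_j^2}{d_j}\Big)
\le\sum_ix_i^2.
\]
The second term gives a matrix of Hilbert--Schmidt norm at most $\sqrt2$.

\begin{lemma}\label{group}
For $Y=H$ and for $Y=G$,
\[
Z_F(Y)\le W(F)\big(\Phi(S^F)-M_k\big)\le W(F)\big(\exp(8fk/n)-1\big)M_k.
\]
\end{lemma}

\begin{proof}
The second inequality follows from \eqref{Sprop} and Lemma~\ref{spike}. To prove the
first, put
\begin{equation}\label{D}
D_e(m)=\E(G_e+S_e)^m-\E G_e^m=\sum_{j=1}^m\binom mj S_e^j\,\E G_e^{m-j}.
\end{equation}
All terms of this sum are non-negative. Since $F$ is not empty,
\[
\prod_{e\in F}D_e(m_e)\le\prod_{e\in F}\E(G_e+S_e)^{m_e}-\prod_{e\in F}\E G_e^{m_e}.
\]
Multiplying by the factors with $e\notin F$ and summing over all walks of $k$ steps, we
obtain from \eqref{trace}
\begin{equation}\label{positive}
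\sum_I\ \prod_{e\in F}D_e(m_e)\prod_{e\notin F}\E G_e^{m_e}\le\Phi(S)-M_k.
\end{equation}
In view of \eqref{outside} and \eqref{positive}, it is enough to show that
\begin{equation}\label{entry}
\E Y_e^m\le\frac K{(nS_e^2)^{|e|}}\,D_e(m)
\qquad\text{for $e\in F$ and even $m\ge p:=2|e|$.}
\end{equation}
For $Y=H$, we have $|H_e|\le S_e$ and $\E H_e^p\le Kn^{-|e|}$. Thus
$\E H_e^m\le Kn^{-|e|}S_e^{m-p}$, and the term $j=m$ of \eqref{D} gives \eqref{entry}.
For $Y=G$, the ratio $\E G_e^m/\E G_e^{m-p}$ equals $2(m-1)/n$ if $e$ is a loop, and
$(m-1)(m-3)/n^2$ otherwise. In both cases it is at most $3\binom mp n^{-|e|}$, and the
term $j=p$ gives \eqref{entry}.
\end{proof}

\subsection{Sum over the sets $F$}

\begin{lemma}\label{sum}
Let $B=7290\,K\theta^{-4}$. Then for $1\le f\le k/2$,
\[
\sum_{|F|=f}W(F)\le\Big(B\max\Big\{\frac1f,\frac fn\Big\}\Big)^f.
\]
\end{lemma}

\begin{proof}
Choose $\alpha\in[1,2]$ such that $f^\alpha=\min\{f^2,n\}$. For $e=\{i,j\}\in F$,
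\[
(\theta/S_e)^2\le\min\{f,d_id_j\}\le f^{1-\alpha/2}(d_id_j)^{\alpha/2}.
\]
So, whether or not $e$ is a loop, its factor in $W(F)$ is at most
$K\theta^{-4}f^{2-\alpha}\prod_{i\in e}(d_i^\alpha/n)$. Since $d^d\le3^dd!$ and
$\alpha\sum_id_i\le4f$, it follows that
\begin{equation}\label{WQ}
W(F)\le\big(81K\theta^{-4}f^{2-\alpha}\big)^f\,Q,\qquad
Q=\prod_{i=1}^n\frac{(d_i!)^\alpha}{n^{d_i}}.
\end{equation}

Define $Q$ by the same formula for any sequence of edges, repetitions allowed, with $d_i$
the number of its terms that contain $i$. Appending an edge $e$ multiplies $Q$ by
$\prod_{i\in e}y_i$, where $y_i=(d_i+1)^\alpha/n$. If the sequence has fewer than $f$
terms, then $d_i+1\le f$, so $(d_i+1)^\alpha\le1+2d_if^{\alpha-1}$. Therefore
\[
\sum_iy_i\le1+\frac{4f^\alpha}n\le5,\qquad
\sum_e\prod_{i\in e}y_i\le5+5^2=30.
\]
By induction, the sum of $Q$ over all sequences of $f$ edges is at most $30^f$. Each set
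$F$ gives $f!\ge(f/3)^f$ of these sequences. Now \eqref{WQ} yields
$\sum_{|F|=f}W(F)\le(Bf^{1-\alpha})^f$, which is the assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{comparison}}

Take $c=1/(6B)$ and $k\le cn$. Then $8k/n\le1$, and by convexity
$\exp(8fk/n)-1\le(8k/n)\,3^f$. Lemmas~\ref{group} and \ref{sum} show that, for $Y=H$ and
for $Y=G$,
\begin{equation}\label{total}
0\le\sum_{F\ne\emptyset}Z_F(Y)
\le\frac{8k}n\,M_k\sum_{f\ge1}\Big(\Big(\frac{3B}f\Big)^f+\frac1{2^f}\Big)
=C\,\frac kn\,M_k.
\end{equation}
The series converges, and $C$ depends only on $K$. The theorem follows from
\eqref{difference}. \qed

\subsection{Proof of Theorem~\ref{moments}}

Put $H=\hat A^{(n)}/v_n$, $k=k_n$ and $K=3\,\E a^4/v^4$. We have $v_n\to v$ and
$|H_{ij}|\le U_n/(v_n\sqrt n)=o(k_n^{-1/2})$. Hence Theorem~\ref{comparison} applies for
large $n$ and gives
\[
(2v_n)^{-k_n}\,\E\Tr(\hat A^{(n)})^{k_n}=\big(1+O(n^{-1/3})\big)\,2^{-k_n}M_{k_n}.
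\]
This proves \eqref{limit}. Since $0<\CL(\chi)<\infty$, one may replace $v_n$ by $v$
exactly when $(v_n/v)^{k_n}\to1$. This means that $k_n(v^2-v_n^2)\to0$, which is
\eqref{variance}. Finally, if $\E a^{12}<\infty$, then
$\E[a^2;\,|a|>U_n]=o(U_n^{-10})$, so \eqref{variance} holds whenever $U_n\ge n^{1/15}$.
\qed

\subsection{Proof of Theorem~\ref{norm}}

For each $\varepsilon>0$,
\[
n^2\,\Prob\{|a|>\varepsilon n^{1/6}\}
\le\varepsilon^{-12}\,\E[a^{12};\,|a|>\varepsilon n^{1/6}]\to0.
\]
Letting $\varepsilon$ decrease slowly with $n$, we find $U_n\to\infty$ such that
$U_n=o(n^{1/6})$ and $\Prob\{A^{(n)}\ne\hat A^{(n)}\}\to0$. Fix $\chi>0$. By Markov's
inequality and $v_n\le v$, the probability in \eqref{tail} is at most
\[
\Prob\{A^{(n)}\ne\hat A^{(n)}\}
+\frac{\E\Tr(\hat A^{(n)})^{k_n}}{(2v_n)^{k_n}\,(1+xn^{-2/3})^{k_n}}.
\]
By \eqref{limit}, this tends to $\CL(\chi)\exp(-2x\chi)$. It remains to take the infimum
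over $\chi$. \qed

\section{Auxiliary estimates and extensions}

\subsection{Proof of Lemma~\ref{gauss}}

(a) The weight of a walk does not change when its indices are relabelled injectively.
Grouping the walks accordingly, as in \cite{BH}, we get
\[
M_l=\sum_{p=1}^l c_p\prod_{j=0}^{p-1}(n-j),\qquad
\tilde M_l=\sum_{p=1}^l c_p\prod_{j=0}^{p-1}(n+r-j).
\]
Here $c_p\ge0$ is the sum of the weights of one representative of each class with $p$
distinct indices. The ratio of the two products is at most $(1+2r/n)^l$.

(b) We use the standard net argument (see \cite[Chapter~4]{V}). By comparison of volumes,
the unit sphere of $\mathbb R^n$ has a $1/4$-net $\mathcal N$ of at most $9^n$ points, and
$\|G\|\le2\max_{x\in\mathcal N}|x^TGx|$. Each $x^TGx$ is a centered Gaussian variable of
variance $2/n$. Since $(2n-1)!!\le n^n$,
\[
M_{2n}\le n\,\E\|G\|^{2n}\le n\,4^n\,9^n\,(2/n)^n\,(2n-1)!!\le144^n.
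\]
On the other hand, $M_k\ge n(M_2/n)^{k/2}\ge1$ by Jensen's inequality, because
$M_2=n+1$. H\"older's inequality with $t=m/(2n-k)\le m/n$ now gives
\[
M_{k+m}\le M_k^{1-t}M_{2n}^t\le144^mM_k.
\]
This proves the lemma, and completes the proofs of all the theorems of Section~2. \qed

\subsection{Entries with four moments}

The next statement can also be deduced from \cite{LY}. We include it to show that the
moment method reaches it. Instead of truncating, we restrict the expectation to an event
that depends only on the absolute values of the entries; a device of this kind is used in
\cite{BCCT}.

\begin{theorem}
Inequality \eqref{tail} holds whenever $a$ is symmetric and $\E a^4<\infty$.
\end{theorem}

\begin{proof}
We may assume that $v=1$. Write $A=A^{(n)}$, $k=k_n$, $K=3\,\E a^4$, and put
\[
R_e=|A_e|\,\mathbf 1\{|A_e|>\theta/\sqrt k\},\qquad
\Omega=\Big\{\max_i\sum_jR_{ij}\le\theta\Big\}.
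\]
By Markov's inequality, as in subsection~4.5, it suffices to prove that
\begin{equation}\label{four}
\E[\Tr A^k;\,\Omega]\le(1+Ck/n)M_k\ \text{ for large $n$},\qquad\Prob(\Omega)\to1.
\end{equation}

On $\Omega$ the entries are bounded, and $\Omega$ does not depend on their signs. So only
even walks contribute to the expectation. Those with $F(I)=\emptyset$ contribute at most
$Z_\emptyset(G)\le M_k$.

Fix $F\ne\emptyset$ with $f\le k/2$ elements. Let $R^F$ be the matrix $R$ with the entries
outside $F$ replaced by zero, and let $\Omega_F\supset\Omega$ be the event that all row
sums of $R^F$ are at most $\theta$. The matrix $S'=S^F+R^F$ has rank at most $2f$, and
$\|S'\|\le4\theta=\tau$ on $\Omega_F$. For $e\in F$ we have
$S'_e\ge\max\{|A_e|,S^F_e\}$, and hence
\[
A_e^m\le(A_e/S^F_e)^{2|e|}\,(S'_e)^m\qquad\text{for even }m\ge2|e|.
\]
In the contribution of the even walks with $F(I)=F$, enlarge $\Omega$ to $\Omega_F$ and
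integrate over the entries outside $F$. These are independent of $\Omega_F$ and satisfy
\eqref{outside}. Inequality \eqref{positive} holds for every symmetric matrix with
non-negative entries supported on $F$. We apply it to each realization of $S'$, keeping
the term $j=m$ in \eqref{D}. By Lemma~\ref{spike}, the contribution is at most
\[
\E\Big[\big(\Phi(S')-M_k\big)\prod_{e\in F}(A_e/S^F_e)^{2|e|};\ \Omega_F\Big]
\le W(F)\big(\exp(8fk/n)-1\big)M_k.
\]
Summing as in \eqref{total}, we get the first part of \eqref{four}.

For the second part, put $u=\theta\sqrt{n/k}$, which is of order $n^{1/6}$, and
$b_{ij}=|a_{ij}|\mathbf 1\{u<|a_{ij}|\le\sqrt n\}$. Since $\E[a^4;\,|a|>u]\to0$, we have
$n^2\Prob\{|a|>\sqrt n\}\to0$ and
\[
\E b_{ij}=o(n^{-1/2}),\qquad\E b_{ij}^2=o(n^{-1/3}),\qquad\E b_{ij}^6=o(n).
\]
In particular, $R=(b_{ij}/\sqrt n)$ with probability tending to one. Rosenthal's
inequality \cite{Ro} states that independent centered variables $\xi_j$ satisfy
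\[
\E\Big(\sum_j\xi_j\Big)^6\le C'\Big(\sum_j\E\xi_j^6+\Big(\sum_j\E\xi_j^2\Big)^3\Big)
\]
with an absolute constant $C'$. Thus $\sum_jb_{ij}$ has mean $o(\sqrt n)$ and sixth
central moment $o(n^2)$. It exceeds $\theta\sqrt n$ with probability $o(1/n)$, and a union
bound over $i$ finishes the proof.
\end{proof}

\subsection{Hermitian matrices}

The theorems of Section~2 also hold for Hermitian matrices whose off-diagonal entries are
symmetrically distributed and satisfy $\E a_{ij}^2=0$. The moment conditions are then
imposed on absolute values, and $G$ is the Gaussian unitary matrix with
$\E|G_{ij}|^2=1/n$. The limit \eqref{L} exists by \cite[Lemma~1]{S}.

Gaussian weights are still non-negative, and Lemma~\ref{spike} is proved with $X^*$ in
place of $X^T$. In subsection~5.1, the net has $81^n$ points, $x^*Gx$ has variance $1/n$,
and $M_2=n$. So $144$ becomes $648$, and we take $\tau=1/1296$. In Lemma~\ref{group} we
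bound the absolute values of the weights. For an edge of $F$ that is not a loop, passed
$p$ times in one direction and $q$ times in the other,
\[
\E(G_e+S_e)^p(\overline{G_e}+S_e)^q
=\sum_{j\ge0}\binom pj\binom qj\,j!\,n^{-j}S_e^{p+q-2j}.
\]
The term $j=0$ gives \eqref{entry} for $H$. The Gaussian moment is
$\delta_{pq}\,p!\,n^{-p}$, and for $p=q\ge2$ the term $j=p-2$ is at least $n^2S_e^4/2$
times this value. This gives \eqref{entry} for $G$. The rest of the proof is unchanged.

\section{Summary}

We have derived the universality of the high moments of truncated Wigner matrices, and the
bound of \cite{K} for the spectral norm, from a comparison with the Gaussian ensemble. The
only information retained about a walk is its set of loops and multiple edges. This set is
turned into a perturbation of low rank, and orthogonal invariance turns the perturbation
into a few additional rows and columns.

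Vertices of large exit degree, which are the main difficulty in \cite{KV,K}, need no
separate treatment. However many multiple edges meet at one vertex, the normalization
\eqref{SF} keeps the norm of the perturbation small. The truncation level also has a simple
meaning here: any $k$ entries of size $\theta/\sqrt k$ form a matrix of small norm. For $k$
of order $n^{2/3}$, this is the level $n^{1/6}$ for the variables $a_{ij}$, and it is the
source of the twelfth moment.

\begin{thebibliography}{99}

\bibitem{BH} A. S. Bandeira and R. van Handel, Sharp nonasymptotic bounds on the norm of
random matrices with independent entries, \emph{Ann. Probab.} {\bf 44} (2016), 2479--2506.

\bibitem{Ba} D. Banerjee, A new combinatorial approach for edge universality of Wigner
matrices, arXiv:2201.00300.

\bibitem{BV} A. Bloemendal and B. Vir\'ag, Limits of spiked random matrices I,
\emph{Probab. Theory Related Fields} {\bf 156} (2013), 795--825.

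\bibitem{BCCT} C. Bordenave, P. Caputo, D. Chafa\"\i{} and K. Tikhomirov, On the spectral
radius of a random matrix: an upper bound without fourth moment, \emph{Ann. Probab.}
{\bf 46} (2018), 2268--2286.

\bibitem{BrH} T. Brailovskaya and R. van Handel, Extremal random matrices with independent
entries and matrix superconcentration inequalities, arXiv:2401.06284.

\bibitem{EKYY} L. Erd\H os, A. Knowles, H.-T. Yau and J. Yin, Spectral statistics of
Erd\H os--R\'enyi graphs II: eigenvalue spacing and the extreme eigenvalues,
\emph{Commun. Math. Phys.} {\bf 314} (2012), 587--640.

\bibitem{FS} O. N. Feldheim and S. Sodin, A universality result for the smallest
eigenvalues of certain sample covariance matrices, \emph{Geom. Funct. Anal.} {\bf 20}
(2010), 88--123.

\bibitem{GLZ} R. Geng, D.-Z. Liu and G. Zou, Outliers for deformed inhomogeneous random
matrices, arXiv:2407.12182.

\bibitem{K} O. Khorunzhiy, High moments of large Wigner random matrices and asymptotic
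properties of the spectral norm, arXiv:0907.3743.

\bibitem{K2} O. Khorunzhiy, A class of even walks and divergence of high moments of large
Wigner random matrices, arXiv:1005.3231.

\bibitem{KV} O. Khorunzhiy and V. Vengerovsky, Even walks and estimates of high moments of
large Wigner random matrices, arXiv:0806.0157.

\bibitem{LHY} R. Lata\l a, R. van Handel and P. Youssef, The dimension-free structure of
nonhomogeneous random matrices, \emph{Invent. Math.} {\bf 214} (2018), 1031--1080.

\bibitem{LY} J. O. Lee and J. Yin, A necessary and sufficient condition for edge
universality of Wigner matrices, \emph{Duke Math. J.} {\bf 163} (2014), 117--173.

\bibitem{LZ} D.-Z. Liu and G. Zou, Edge universality for inhomogeneous random matrices,
arXiv:2508.17838.

\bibitem{P} S. P\'ech\'e, The largest eigenvalue of small rank perturbations of Hermitian
random matrices, \emph{Probab. Theory Related Fields} {\bf 134} (2006), 127--173.

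\bibitem{Ro} H. P. Rosenthal, On the subspaces of $L^p$ ($p>2$) spanned by sequences of
independent random variables, \emph{Israel J. Math.} {\bf 8} (1970), 273--303.

\bibitem{R} A. Ruzmaikina, Universality of the edge distribution of eigenvalues of Wigner
random matrices with polynomially decaying distributions of entries,
\emph{Commun. Math. Phys.} {\bf 261} (2006), 277--296.

\bibitem{SS1} Ya. Sinai and A. Soshnikov, Central limit theorem for traces of large random
symmetric matrices with independent matrix elements, \emph{Bol. Soc. Brasil. Mat.}
{\bf 29} (1998), 1--24.

\bibitem{SS2} Ya. Sinai and A. Soshnikov, A refinement of Wigner's semicircle law in a
neighborhood of the spectrum edge for random symmetric matrices,
\emph{Funct. Anal. Appl.} {\bf 32} (1998), 114--131.

\bibitem{S} A. Soshnikov, Universality at the edge of the spectrum in Wigner random
matrices, \emph{Commun. Math. Phys.} {\bf 207} (1999), 697--733.

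\bibitem{TW} C. Tracy and H. Widom, On orthogonal and symplectic matrix ensembles,
\emph{Commun. Math. Phys.} {\bf 177} (1996), 727--754.

\bibitem{V} R. Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press,
2018.

\bibitem{W} E. Wigner, Characteristic vectors of bordered matrices with infinite
dimensions, \emph{Ann. Math.} {\bf 62} (1955), 548--564.

\end{thebibliography}
\end{document}
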